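\documentclass[onecolumn,prl,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\erf}{erf}
\begin{document}

\title{Exact Memory of the Initial Conditions in a Quantum System with Any Number
of Scatterers, and an Application to Cold Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perturbation without selection rules leaves an integrable system with a fraction
$\eta$ of its initial deviation from equilibrium, $\eta$ being the inverse
participation ratio. We calculate this fraction exactly for a Poisson spectrum
perturbed by any number $r$ of equally strong scatterers with complex Gaussian form
factors, at any phase shift $\delta$. At resonance $\eta=11/3-\pi$, $55/9-11\pi/6$,
and $9-89\pi/32$ for one, two, and three scatterers. For many scatterers,
$1/\eta=r\sin^2\delta+3/4+o(1)$. The interpolation between initial and thermal values
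is shown to hold in individual realizations and at every time. We also prove the
relaxation law, with an explicit $\eta$ and no statistical hypothesis, for two atoms
in a circular waveguide, for a dense set of aspect ratios and along a sequence of
energies.
\end{abstract}

\maketitle

How much an isolated quantum system remembers of its preparation is understood at
two extremes. An integrable system retains its mode occupations, as seen in
one-dimensional Bose gases \cite{kinoshita}. A chaotic one retains essentially only
its energy, because its eigenstates are thermal \cite{eth}. An integrable system with
a few zero-range scatterers \cite{seba,yo2010} stays between these extremes, however
strong the scatterers are.

For perturbations with no selection rules, Yurovsky and Olshanii \cite{yo2011}
predicted that an observable relaxes to
\begin{equation}
A_{\rm rel}\approx\eta A_{\rm in}+(1-\eta)A_{\rm therm},
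\label{YO}
\end{equation}
where $\eta$ is the mean inverse participation ratio (IPR). They used a decorrelation
approximation and tested the result on two atoms in a waveguide, with $\eta$ found
numerically. Olshanii \emph{et al.} \cite{olshanii2012} proved Eq.~(\ref{YO}) on
average over random permutations of the levels, again with $\eta$ as an input. Later
Yurovsky \cite{yurovsky2023} argued from a Lorentzian approximation that $1/\eta$
grows linearly with the number of scatterers, and fitted the slope and the offset to
numerical data.

More is known for perturbations of full rank. Relaxation formulas in the golden-rule
regime were derived in \cite{dabelow} and proved in \cite{erdos}. Eigenvector
statistics have been calculated for the Rosenzweig--Porter model \cite{rp}, and its
Wishart version was studied in \cite{wishart}. For one point scatterer, Berkolaiko,
Keating, and Winn \cite{bkw} obtained eigenfunction statistics through an analogy with
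star graphs. To our knowledge, $\eta$ has not been calculated for two or more
scatterers, and Eq.~(\ref{YO}) has not been proved for the waveguide.

In this Letter we remove the numerical input from Eq.~(\ref{YO}). The main result,
Eq.~(\ref{main}), is the exact $\eta$ for any number of Gaussian scatterers of any
common strength. It yields the linear law with its slope and offset,
Eq.~(\ref{linear}). We also show that the interpolation needs no ensemble average
[Eq.~(\ref{law})], and prove it for a family of deterministic waveguides
[Eq.~(\ref{wg})].

\bigskip

Consider an integrable system with eigenstates $|n\rangle$, and set $\hbar=1$.
Following Berry and Tabor \cite{berry}, we model its energies $E_n$ by a Poisson
process of unit density on the real line. Each level carries a label $s_n$, which
stands for the other quantum numbers, and a vector $w_n\in\mathbb C^r$ of form
factors. The labels are independent and identically distributed, and so are the form
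factors. Energies, labels, and form factors are mutually independent, which expresses
the absence of selection rules. The perturbation is
\begin{equation}
\langle n|\hat V|n'\rangle=w_n^\dagger w_{n'}/\gamma,\qquad
\gamma=\pi g,\qquad g=\cot\delta ,
\end{equation}
where $\delta$ is, up to a sign, the phase shift of one scatterer. With $\E$ denoting
the average, we assume that $\E\,ww^\dagger=1$, that $\E|w|^4<\infty$, and that the
overall phase of $w$ is uniform. Two cases will be solved. A \emph{point scatterer}
has $r=1$ and $|w_n|=1$. For \emph{Gaussian scatterers} the components of $w_n$ are
independent standard complex Gaussians.

If $\hat V$ is restricted to $|E_n|<\Lambda$, the resolvent of
$\hat H=\hat H_0+\hat V$ is
\begin{equation}
G_{nn'}(z)=\frac{\delta_{nn'}}{z-E_n}
+\frac{w_n^\dagger[\gamma-K(z)]^{-1}w_{n'}}{(z-E_n)(z-E_{n'})},
\qquad K(z)=\sum_n\frac{w_nw_n^\dagger}{z-E_n}.
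\label{G}
\end{equation}
As $\Lambda\to\infty$, $K(i)$ converges almost surely by the martingale convergence
theorem, and $K(z)-K(i)$ converges absolutely. The limit $K$ is meromorphic, and it
is stationary and ergodic under real shifts of $z$. No nonzero sequence of the form
$w_n^\dagger v$ is square summable, so the limiting $G$ has no kernel. It is also
compact, and thus defines a self-adjoint $\hat H$ with discrete spectrum. This
includes the resonance, $g=0$.

Let $T_{nn'}(t)=|\langle n'|e^{-i\hat Ht}|n\rangle|^2$, where $t=\infty$ will mean
the infinite-time average. All rows and columns of $T$ sum to one. Let $\eta(t)$ be
the mean of $T_{nn}(t)$ per level. Then $\eta=\eta(\infty)$ is the mean of the IPR
$\sum_\alpha|\langle n|\alpha\rangle|^4$, where $|\alpha\rangle$ are the eigenstates
of $\hat H$.

Suppose first that the observable and the initial state are diagonal,
$A_n=a(E_n/W,s_n)$ and $\rho_n\propto f_n=f(E_n/W,s_n)$. Here $a$ and $f\ge0$ are
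bounded, and uniformly continuous in the first argument, uniformly in the second. The
profile $f$ has bounded support in energy and a positive integral, so the state
covers a window $\mathcal W$ of $O(W)$ levels. Let $\bar A_n$ be the average of $A_n$
over the label, that is, the microcanonical value. Put
$A_{\rm in}=\sum\rho_nA_n$ and $A_{\rm therm}=\sum\rho_n\bar A_n$. Then for every
$t\in[0,\infty]$,
\begin{equation}
A(t)=\eta(t)A_{\rm in}+[1-\eta(t)]A_{\rm therm}+o(1)
\label{law}
\end{equation}
in probability as $W\to\infty$.

Indeed, with $B_n=A_n-\bar A_n$, the error in Eq.~(\ref{law}) multiplied by
$\sum f_n\sim W$ is
\[
\sum_{n,n'}f_nT_{nn'}(\bar A_{n'}-\bar A_n)
+\sum_{n\ne n'}f_nT_{nn'}B_{n'}+\sum_nf_nB_n[T_{nn}-\eta(t)] .
\]
Since $T$ is stationary and independent of $W$, the first sum has mean modulus $o(W)$
by dominated convergence. Now fix the energies and form factors. The label average of
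the second sum vanishes, which is the mechanism of Ref.~\cite{olshanii2012}. The label
average of the third is $o(W)$ by the ergodic theorem. Changing one label $s_j$
changes these two sums by at most a constant times
$d_j=1_{j\in\mathcal W}+\sum_{n\in\mathcal W}T_{nj}$. As $d_j\le2$ and
$\sum d_j=O(W)$, the Efron--Stein inequality bounds their variance by $O(W)$. This
proves Eq.~(\ref{law}).

\bigskip

It remains to find $\eta$. For a Poisson process, a mean per level is obtained by
inserting one extra level, with an independent form factor $w$, at any fixed energy
$\epsilon$. Its Green function is $1/[z-\epsilon-\Sigma(z)]$, with
$\Sigma(z)=w^\dagger[\gamma-K(z)]^{-1}w$. Hence $\eta$ is the mean sum of
$[1-\Sigma'(z)]^{-2}$ over the roots of $z-\Sigma(z)=\epsilon$. Integrating over
$0<\epsilon<1$ and using stationarity, we get
\[
\eta=\int dz\,\E\frac{1_{0<z-\Sigma(z)<1}}{1-\Sigma'(z)}
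=\int dz\,\E\frac{1_{0<z-\Sigma(0)<1}}{1-\Sigma'(0)}
=\E\frac1{1-\Sigma'(0)} .
\]
In both of our cases the distribution of $K$ is invariant under unitary conjugation,
so $w$ may be directed along the last axis. Define
$u(z)=1/\{[\gamma-K(z)]^{-1}\}_{rr}$, $u=u(0)$, $S=u'(0)$, and $\chi=|w|^2$. Then
\begin{equation}
\eta=\E\frac{u^2}{u^2+\chi S},
\label{uS}
\end{equation}
with $\chi$ independent of $(u,S)$. By stationarity, $z=0$ is almost surely neither a
pole of $K$ nor a zero of a principal minor of $\gamma-K$. Therefore $u$ is finite
and nonzero, $S>0$, and both are limits of their values at finite $\Lambda$. For the
same reason $\eta$ is continuous in $g$. Reflection of the energy axis shows that it
is even in $g$.

For a point scatterer, $u=\gamma+\sum E_n^{-1}$ and $S=\sum E_n^{-2}$. The Poisson
average is $\E e^{-i\nu u-\tau S}=e^{-i\nu\gamma-\Psi}$, where
\[
\Psi=\mathrm{PV}\!\int dE\,(1-e^{-i\nu/E-\tau/E^2})
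=2\sqrt{\pi\tau}\,e^{-\nu^2/4\tau}+\pi\nu\erf\frac{\nu}{2\sqrt\tau},
\]
as follows from $\partial_\tau\Psi=\sqrt{\pi/\tau}\,e^{-\nu^2/4\tau}$ and
$\Psi|_{\tau=0}=\pi|\nu|$. Write $1-\eta=\int_0^\infty d\tau\,\E\,Se^{-\tau(u^2+S)}$
and $e^{-\tau u^2}=\pi^{-1/2}\int dy\,e^{-y^2-2i\sqrt\tau yu}$. Integration over
$\tau$ gives
\begin{equation}
\eta_{\rm pt}=1-\int_{-\infty}^\infty
\frac{e^{-2y^2}\,dy}{\sqrt\pi\,e^{-y^2}+\pi y(\erf y+ig)} .
\label{point}
\end{equation}
The function $\Psi$ appears in Ref.~\cite{bkw}, and the case $g=0$ of
Eq.~(\ref{point}) is implicit in the distribution found there.

\bigskip

For several scatterers $u$ is not a sum of independent terms, and a different method
is needed. Consider $r=m+1$ Gaussian scatterers, and denote the IPR by $\eta_r$. We
take $\gamma>0$ and, for the moment, keep only the levels with $|E_n|<\Lambda$. Let
$\hat H_j$ contain the first $j$ scatterers, and let
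$\mathcal D_j(z)=\det(z-\hat H_j)$. The Schur complement formula gives
$u(z)=\gamma-\sum_i\alpha_i/(z-e_i)$. Here $e_i$ are the eigenvalues of $\hat H_m$,
and $\alpha_i$ are the squared moduli of the components of the last scatterer in that
eigenbasis. The $\alpha_i$ are independent exponential variables of unit mean.
Averaging over them, for $b_1$ on the positive and $b_2$ on the negative imaginary
axis, we find
\begin{equation}
\Xi\equiv\E\,e^{(b_1+b_2)u-b_1b_2S}
=e^{\gamma(b_1+b_2)}\,\E\frac{\mathcal D_m(0)^2}{\mathcal D_m(b_1)\mathcal D_m(b_2)} .
\label{Xi}
\end{equation}

Such ratios obey a simple recursion. For real $z_1$ and $z_2$, let
\[
Q_j=\frac{(z_1-z_2)(b_1-b_2)}{\prod_{i,k}(z_i-b_k)}\,
\frac{\mathcal D_j(z_1)\mathcal D_j(z_2)}{\mathcal D_j(b_1)\mathcal D_j(b_2)},
\qquad Z_j=e^{\gamma(b_1+b_2-z_1-z_2)}\,\E Q_j .
\]
Then
\begin{equation}
\partial_{b_1}\partial_{b_2}Z_{j+1}=\partial_{z_1}\partial_{z_2}Z_j .
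\label{rec}
\end{equation}
To see this, let $e$ and $e'$ be the spectra of $\hat H_j$ and $\hat H_{j+1}$, and
let $\alpha_i$ now refer to the added scatterer. The spectra interlace,
$\alpha_i=-\gamma\mathcal D_{j+1}(e_i)/\mathcal D_j'(e_i)$, and
$\sum\alpha_i=\gamma\sum(e_i'-e_i)$. The Jacobian from $\alpha$ to $e'$ is a Cauchy
determinant. This gives the known conditional density \cite{forrester}
\[
\frac{\mathcal V(e')}{\mathcal V(e)}
\det\bigl[\gamma \exp\{-\gamma(e_i'-e_k)\}\,1_{e_i'>e_k}\bigr],
\]
where $\mathcal V$ is the Vandermonde determinant. Expanding the determinant shows
that $\mathcal V(e)\,\E(Q_{j+1}|e)$ is the average of $\mathcal V(e)Q_j$ over
independent exponential shifts of the $e_i$, each of mean $1/\gamma$.

Up to a sign, $\mathcal V(e)Q_j$ is the Cauchy--Vandermonde determinant whose rows are
labeled by $X\in\{e_1,e_2,\dots,z_1,z_2\}$ and whose columns are
$1,X,X^2,\dots$, $(X-b_1)^{-1}$, $(X-b_2)^{-1}$. Average it over shifts of $z_1$ and
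$z_2$ as well. The polynomial columns undergo a triangular transformation with unit
diagonal, and in the last two columns the shifts pass to $-b_1$ and $-b_2$. Thus
$\E Q_{j+1}$ averaged over forward shifts of the $z_i$ equals $\E Q_j$ averaged over
backward shifts of the $b_i$. These averages are inverted by $1-\partial_{z_i}/\gamma$
and $1+\partial_{b_i}/\gamma$, respectively, and Eq.~(\ref{rec}) follows.
Differentiation under the averages is allowed, because each level contributes to $Q_j$
a factor bounded uniformly in its energy.

To use the recursion, introduce the variables
\begin{gather*}
b_1=i\varrho e^{-\theta},\quad b_2=-i\varrho e^{\theta},\quad
\sigma=\varrho\cosh\theta,\quad x=\tanh\theta,\quad h=1-x^2,\\
z_i=i\sigma\varepsilon_i,\quad t_i=x+\varepsilon_i,\quad
L_\pm=(1\pm t_1)(1\pm t_2).
\end{gather*}
As $\Lambda\to\infty$, the Poisson average of the determinant ratio in $Q_0$ tends,
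locally uniformly, to
\[
\exp\,\mathrm{PV}\!\int dE\Bigl[\frac{(E-z_1)(E-z_2)}{(E-b_1)(E-b_2)}-1\Bigr]
=e^{-\pi\sigma(L_++L_-)/2}.
\]
Consequently
\[
Z_0\to\frac{(z_1-z_2)(b_1-b_2)}{\sigma^4L_+L_-}\,e^{-\pi\sigma\hat\Phi},\qquad
\hat\Phi=1+t_1t_2+ig(t_1+t_2).
\]
For a symmetric power series $F(\varepsilon_1,\varepsilon_2)$, let $\ell_m[F]$ be the
coefficient of $\varepsilon_1^{m+1}\varepsilon_2^m$ in
$(\varepsilon_1-\varepsilon_2)F$, and put
\[
M_m[F]=h^2(-h)^m\,\ell_m\bigl[F/(L_+L_-)\bigr].
\]
Iterate Eq.~(\ref{rec}) $m$ times and apply $\partial_{z_1}$ at $z_1=z_2=0$. By
Eq.~(\ref{Xi}), $\partial_{z_1}Z_m=2i\varrho^{-3}\cosh\theta\;\Xi$ at that point. With
$D=\varrho\,\partial_\varrho$ we have
$b_{1,2}\partial_{b_{1,2}}=(D\mp\partial_\theta)/2$, and therefore
\begin{equation}
\mathcal L(D)\bigl[\cosh\theta\;\Xi\bigr]
=4^m\,m!\,(m+1)!\,\cosh\theta\;M_m\bigl[e^{-\pi\sigma\hat\Phi}\bigr],\qquad
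\mathcal L(D)=\prod_{j=1}^m\bigl[(D-2j-1)^2-\partial_\theta^2\bigr].
\label{pde}
\end{equation}
Since $|\Xi|\le1$, this holds at $\Lambda=\infty$ in the sense of distributions.

Two properties of $M_m$ will be needed. First, the identity
\[
\frac{2(\varepsilon_1-\varepsilon_2)}{L_+L_-}
=\frac1{(1-t_1)(1+t_2)}-\frac1{(1+t_1)(1-t_2)}
\]
shows that $M_m[F]$ combines finitely many Taylor coefficients of $F$, with weights
bounded for $|x|<1$. Second, let $\zeta=\varepsilon_1\varepsilon_2$. Then
$M_m[\zeta F]=-hM_{m-1}[F]$ and $2(h+\zeta)=(1-x)L_++(1+x)L_-$, so that
\begin{equation}
M_m[F]-M_{m-1}[F]=\frac h2(-h)^m\,
\ell_m\Bigl[\Bigl(\frac{1-x}{L_-}+\frac{1+x}{L_+}\Bigr)F\Bigr].
\label{diff}
\end{equation}
Each of $(\varepsilon_1-\varepsilon_2)/L_\pm$ is a function of $\varepsilon_1$ plus a
function of $\varepsilon_2$. Hence $\ell_m[1/L_\pm]=0$ for $m\ge1$, and
$M_m[1]=M_0[1]=1$.

Equation (\ref{pde}) need not be solved, because the average over $\chi$ in
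Eq.~(\ref{uS}) produces the same differential operator. The density of $\chi$ is
$\chi^{r-1}e^{-\chi}/(r-1)!$, and a Gaussian integral gives
\[
\E_\chi e^{-\varrho^2u^2/\chi}=\frac{(2r)!}{4^r\,r!\,(r-1)!}
\int d\theta\,\sech^{2r}\!\theta\;e^{-2i\varrho u\sinh\theta}.
\]
Insert this into
$u^2/(u^2+\chi S)=-\int_0^\infty(d\varrho/\varrho)\,e^{-\varrho^2S}De^{-\varrho^2u^2/\chi}$,
whose integrand has a fixed sign. On the exponential $D$ acts as
$\tanh\theta\,\partial_\theta$, which we integrate by parts. Repeated use of
$(k^2-\partial_\theta^2)\sech^k\theta=k(k+1)\sech^{k+2}\theta$ gives
\[
\partial_\theta(\tanh\theta\sech^{2r}\theta)
=\frac{\cosh\theta}{2r+2}(1-\partial_\theta^2)\sech^{2r+1}\theta
=\frac{\cosh\theta}{(r+1)(2r)!}\,\mathcal L(0)\upsilon,
\]
where $\upsilon=(1-\partial_\theta^2)\sech^3\theta$. Thus
\begin{equation}
(r+1)\eta_r=\frac1{4^r\,r!\,(r-1)!}\,\lim\int\frac{d\varrho}\varrho\,\phi(\varrho)
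\int d\theta\,[\mathcal L(0)\upsilon]\cosh\theta\;\Xi .
\label{test}
\end{equation}
Here $\phi$ is a smooth cutoff. It falls from one to zero, with a fixed profile, over
two unit intervals of $\ln\varrho$ that recede to $\pm\infty$ in the limit.

Now integrate Eq.~(\ref{pde}) against $\phi\,\upsilon\,d\theta\,d\varrho/\varrho$.
This is allowed since $\upsilon$ and its derivatives are $O(e^{-3|\theta|})$. The term
with no derivative on $\phi$ is the integral in Eq.~(\ref{test}). Every other term
lives on the two receding intervals and contains a factor
$\int d\theta\,(\partial_\theta^{2k}\upsilon)\cosh\theta\;\Xi$. As $\varrho\to\infty$
this factor vanishes because $\Xi\to0$. As $\varrho\to0$ it vanishes because $\Xi\to1$
and $(1-\partial_\theta^2)\cosh\theta=0$. Moreover,
$\upsilon\cosh\theta\,d\theta=-8P_2(x)\,dx$, where $P_m$ are the Legendre polynomials.
Since $\int_{-1}^1P_2\,dx=0$, we may subtract $e^{-\pi\varrho}$ from $M_m$. The
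integral then converges absolutely, and Frullani's formula gives
\begin{align}
(r+1)\eta_r&=-2\int_{-1}^1dx\,P_2(x)\int_0^\infty\frac{d\varrho}\varrho\,
M_m\bigl[e^{-\pi\varrho\hat\Phi/\sqrt h}-e^{-\pi\varrho}\bigr]\nonumber\\
&=\frac23+2\int_{-1}^1dx\,P_2(x)\,M_{r-1}[\ln\hat\Phi].
\label{log}
\end{align}
We used $\int_{-1}^1P_2\ln h\,dx=-2/3$.

The last step is to evaluate $M_m[\ln\hat\Phi]$. Treat $y=x+ig$ as an independent
variable, and let
\begin{equation}
\Phi=1-x^2+2xy,\qquad \omega=\frac{1-x^2}\Phi,\qquad c=1-\frac{2y^2}\Phi .
\label{vars}
\end{equation}
Then $\hat\Phi=\Phi+y(\varepsilon_1+\varepsilon_2)+\zeta$. At $y=0$ this is $h+\zeta$,
and $M_m[\ln\hat\Phi]=\ln h-\sum_{j\le m}1/j$. We also have
$2\hat\Phi=(1+y-x)L_++(1-y+x)L_-$. Put $F=\partial_y\ln\hat\Phi$ in Eq.~(\ref{diff})
and expand in partial fractions. The terms $1/L_\pm$ drop out, leaving
\[
\partial_y(M_m-M_{m-1})[\ln\hat\Phi]=\frac{y\,h(-h)^m}{\Phi-y^2}\,\ell_m[1/\hat\Phi].
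\]
From the definition of $\ell_m$, with $\zeta=-\Phi v$,
\[
\sum_{m\ge0}\zeta^m\ell_m[1/\hat\Phi]
=\frac2\pi\int_0^\pi\frac{\sin^2\!\varphi\,d\varphi}{\Phi+\zeta+2y\sqrt\zeta\cos\varphi}
=\frac{R(v)-1+v}{2y^2v},\qquad R(v)=\sqrt{1-2cv+v^2}.
\]
The relations $R''=(1-c^2)R^{-3}$ and $R^{-3}=\sum v^{m-1}P_m'(c)$ imply
\begin{equation}
\frac{R(v)-1+cv}{1-c^2}=\sum_{m\ge1}\frac{v^{m+1}P_m'(c)}{m(m+1)} .
\label{gen}
\end{equation}
As $1-c^2=4y^2(\Phi-y^2)/\Phi^2$, the derivative above equals
$2y\,\omega^{m+1}P_m'(c)/[m(m+1)\Phi]$. The constants $1/j$ do not survive the
integration with $P_2$ in Eq.~(\ref{log}). After an integration by parts in the term
$M_0[\ln\hat\Phi]=\ln\Phi$, we arrive at the main result,
\begin{subequations}\label{main}
\begin{gather}
\eta_r=\frac1{r+1}\Bigl(2\eta_1+\sum_{m=1}^{r-1}\Delta_m\Bigr),\qquad
\eta_1=1-\frac12\int_{-1}^1\frac{(1-x^2)^2\,dx}{1+x^2+2igx},\\
\Delta_m=\frac4{m(m+1)}\int_{-1}^1dx\,P_2(x)
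\int_0^{x+ig}\frac{y\,dy}\Phi\,\omega^{m+1}P_m'(c).
\end{gather}
\end{subequations}
The inner integral runs along a straight segment, on which ${\rm Re}\,\Phi>0$. By
continuity and symmetry, Eq.~(\ref{main}) holds for every real $g$.

The inner integral is a rational function. For example,
$\Delta_1=\int_{-1}^1P_2\,h\,y^2\Phi^{-2}dx$ with $y=x+ig$. At resonance,
$\Delta_1=11-7\pi/2$ and $\Delta_2=53/3-45\pi/8$, so
\begin{equation}
\eta_1=\frac{11}3-\pi\approx0.525,\qquad
\eta_2=\frac{55}9-\frac{11\pi}6\approx0.352,\qquad
\eta_3=9-\frac{89\pi}{32}\approx0.262 .
\label{values}
\end{equation}
The opposite limit provides an independent check. For $g\gg1$, the mixing of isolated
pairs of close levels suggests $1-\eta\approx\pi\,\E|\langle n|\hat V|n'\rangle|$.
This is $\pi/(4g)$ for $r=1$ and $3\pi/(8g)$ for $r=2$. Both values follow from
Eq.~(\ref{main}) through the residue at the pole $x\approx i/(2g)$.

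\bigskip

Consider now many scatterers, at a fixed $0<\delta\le\pi/2$. We shall show that
\begin{equation}
\lim_{r\to\infty}(r+1)\eta_r=1+g^2,\qquad
\lim_{m\to\infty}m^2\Delta_m=\tfrac14(1+g^2)(3g^2-1).
\label{limits}
\end{equation}
Write $c=\cos\vartheta$. Equation (\ref{vars}) gives $R(\omega)=\pm2y/\Phi$. Wherever
$|\omega|e^{|{\rm Im}\,\vartheta|}<1$, Eq.~(\ref{gen}) therefore yields
\begin{equation}
\lim_{m\to\infty}\partial_yM_m[\ln\hat\Phi]
=\frac{2x}\Phi+\frac{2y}\Phi\,\frac{R(\omega)-1+c\omega}{1-c^2}
=\frac1{y-x\pm1}.
\label{sum}
\end{equation}
On the paths used below, the sign is that of ${\rm Re}\,y$. For real $\vartheta$,
Bernstein's inequality $|\sin\vartheta\,P_m'(\cos\vartheta)|\le m$ bounds the partial
sums by a multiple of $1-\ln(1-|\omega|)$. This is integrable along those paths, so
Eq.~(\ref{sum}) may be integrated term by term.

First let $g=0$. By symmetry it suffices to take $0<y<x<1$, where $\vartheta$ is real
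and $0<\omega<1$. At fixed $x$ we have $y\,dy/\Phi=-dc/[2(1+\omega)]$. The inner
integral in Eq.~(\ref{main}) is thus $-\frac12\int F\,dP_m$, where
$F=\omega^{m+1}/(1+\omega)$ decreases from $1/2$. Integration by parts bounds its
modulus by $1/2$. For $y=\sqrt h\,\xi/(2m)$ we have $P_m\to J_0(\xi)$ and
$F\to e^{-\beta\xi}/2$, with $\beta=x/\sqrt h$. The inner integral therefore tends to
\[
\frac14\Bigl[1-\beta\int_0^\infty J_0(\xi)e^{-\beta\xi}d\xi\Bigr]=\frac{1-x}4 .
\]
Hence $m^2\Delta_m\to\int_{-1}^1P_2(x)(1-|x|)\,dx=-1/4$. Next, integrating
Eq.~(\ref{sum}) from $y=0$ to $x$ gives
$M_m[\ln\hat\Phi]+\sum_{j\le m}1/j\to\ln(1+x)$. By Eq.~(\ref{log}) and the uniform
bound just obtained,
$(r+1)\eta_r\to\frac23+4\int_0^1P_2(x)\ln(1+x)\,dx=1$. Thus Eq.~(\ref{limits}) holds
at $g=0$.

For $g>0$ we differentiate with respect to $g$, which removes the inner integral. The
substitution $y=x+ig=\tan(\vartheta/2)/\sin\delta$ gives
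\[
c=\cos\vartheta,\qquad\omega=\cos\vartheta+i\cos\delta\sin\vartheta,\qquad
\frac{y\,dx}\Phi=-\frac{dc}{2(1+c)} .
\]
The end points are $\vartheta=\pm\pi/2+i\,{\rm artanh}\cos\delta$, where $\omega=0$.
Deform the path into the real segment $|\vartheta|\le\pi/2$ and two vertical segments.
On the vertical ones $|\omega|e^{{\rm Im}\,\vartheta}\le\cos\delta<1$, so their
contributions decay exponentially with $m$. On the real one
$|\omega|^2=1-\sin^2\!\delta\sin^2\!\vartheta$. Equations (\ref{log}) and (\ref{sum})
now give
\[
\partial_g\,(r+1)\eta_r\to\frac{2i}{ig-1}\int_{-1}^{-ig}P_2\,dx
+\frac{2i}{ig+1}\int_{-ig}^1P_2\,dx=2g .
\]
The convergence is bounded for bounded $g$, which proves the first limit in
Eq.~(\ref{limits}).

For the second limit, integration by parts gives
\[
\partial_g\Delta_m=\frac{2i}{m(m+1)}\int P_m(\cos\vartheta)\,
d\Bigl[\frac{P_2(x)\,\omega^{m+1}}{1+\cos\vartheta}\Bigr].
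\]
Up to exponentially small terms, only a neighborhood of $\vartheta=0$ contributes.
Insert Laplace's formula,
$P_m(\cos\vartheta)=\int_0^{2\pi}(\cos\vartheta+i\sin\vartheta\cos\varphi)^m d\varphi/2\pi$.
The resulting exponent is $m[i\vartheta(\cos\delta+\cos\varphi)+O(\vartheta^2)]$, and
its real part is negative for $\vartheta\ne0$. On the line $\vartheta=0$ it has two
nondegenerate stationary points, $\varphi=\pi\pm\delta$, with Hessian determinant
$m^2\sin^2\delta$. The stationary phase theorem \cite{hormander} gives, for smooth $F$
and uniformly for bounded $g$,
\[
\int F(\vartheta)\,\omega^mP_m(\cos\vartheta)\,d\vartheta
=\frac{2F(0)}{m\sin\delta}+O(m^{-2}).
\]
It follows that $m^2\partial_g\Delta_m\to-2gP_2(-ig)=g(1+3g^2)$. Integration from
$g=0$ completes the proof of Eq.~(\ref{limits}).

Summing the tail of the series in Eq.~(\ref{main}), we obtain
$(r+1)\eta_r=(1+g^2)[1-(3g^2-1)/(4r)+o(1/r)]$, or
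\begin{equation}
\frac1{\eta_r}=r\sin^2\delta+\frac34+o(1),\qquad r\to\infty .
\label{linear}
\end{equation}
Each further scatterer increases the number of principal components by its cross
section, measured in units of the resonant one. The offset is the same for all
interaction strengths. At resonance Eq.~(\ref{linear}) is accurate even for small $r$:
Eq.~(\ref{values}) gives $1/\eta_r-r\approx0.90$, $0.84$, and $0.81$. The resonant
slope, exactly one, may be compared with the value $1.07$ fitted in
Ref.~\cite{yurovsky2023} for a waveguide without time-reversal symmetry, although the
form factors there are not Gaussian.

\bigskip

We turn to the system of Refs.~\cite{yo2010,yo2011}, which contains no randomness.
Two atoms with scattering length $a_s$ move in a ring of length $L$, with transverse
frequency $\omega_\perp$ and oscillator length $a_\perp$. In units of $2\omega_\perp$,
and without the zero-point energy, the coupled levels of the relative motion are
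\[
E_{nl}=n+\lambda l^2,\qquad n,l\ge0,\qquad\lambda=(\pi a_\perp/L)^2 .
\]
Their squared amplitudes at the origin are $(2-\delta_{l0})/(\pi a_\perp^2L)$. For the
Fermi--Huang interaction,
$\langle nl|\alpha\rangle\propto\sqrt{2-\delta_{l0}}/(E_\alpha-E_{nl})$. Summing the
regularized Green function over $n$ shows that the $E_\alpha$ solve
\[
\mathcal K(z)\equiv\psi(-z)+2\sum_{l\ge1}\bigl[\psi(\lambda l^2-z)-\ln(\lambda l^2)\bigr]
=\frac L{a_s}+C_\lambda .
\]
Here $\psi$ is the digamma function, and the constant $C_\lambda$ depends only on
$\lambda$.

Suppose that $|\lambda-p/q|<q^{-3}$ for infinitely many primes $q$, with $p$ not
divisible by $q$. Such $\lambda$ are irrational and form a countable intersection of
dense open sets. For these $q$, put $N=\lfloor q/\ln q\rfloor$ and
$E=\lambda(N+\frac12)^2$. The shell $[E,E+1)$ contains one level for each $l\le N$.
Populate these levels incoherently with weights proportional to $f(l/N)$, and let
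$A_{nl}=a(l/N)$. The functions $a$ and $f\ge0$ are bounded and continuous, and
$\int_0^1f>0$. Let $1/(ka_s)\to g$, where $k=2\pi N/L$; any fixed $a_s\ne0$ gives
$g=0$. Then, as $q\to\infty$,
\begin{equation}
A_{\rm rel}\to\eta_{\rm pt}\,\frac{\int_0^1fa\,ds}{\int_0^1f\,ds}
+(1-\eta_{\rm pt})\int_0^1a\,ds .
\label{wg}
\end{equation}
This is Eq.~(\ref{YO}) with $\eta$ given by Eq.~(\ref{point}).

For the proof, choose $X$ uniformly in the shell, and consider the points
$N(E_{nl}-X)$ with labels $l/N$. They converge to a Poisson process with independent
uniform labels. We follow the argument of Rudnick, Sarnak, and Zaharescu \cite{rsz},
keeping track of the labels. Replacing $\lambda$ by $p/q$ moves each point by at most
$N^3/q^3\to0$, and the residues $pl^2\bmod q$ with $1\le l\le N$ are distinct. Fix
distinct residues $j_1,\dots,j_d$, and consider the curve $pl_i^2\equiv j+j_i$ in the
variables $(j,l_1,\dots,l_d)$. The polynomials $j+j_i$ are independent modulo squares.
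The curve is therefore absolutely irreducible, and no nonzero linear form in the $l_i$
is constant on it. By Bombieri's theorem \cite{bombieri}, the exponential sum of every
such form over the curve is $O_d(\sqrt q)$. For intervals $J_i\subset[1,N]$, Fourier
expansion of their indicators then shows that the fraction of $j$ having a solution
with all $l_i\in J_i$ is
\[
\prod_i\frac{|J_i|}q+O_d(q^{-1/2}\ln^dq).
\]
A bounded rescaled window contains $O(\ln q)$ values of each $j_i$. All factorial
moments thus converge to those of the labeled Poisson process.

The distant levels must also be controlled, since they could shift the effective
coupling. Here we use an idea of Aizenman and Warzel \cite{aw}. Apply
$\psi(\xi)=\psi(1-\xi)-\pi\cot\pi\xi$ to the terms with $l\le N$. For $|z-E|\le2$, the
part of $\mathcal K$ that contains no cotangents is
$2\sum_{l\ge1}\ln|1-(N+\frac12)^2/l^2|+O(\ln N)$. By the product formula for the sine,
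this is $O(\ln N)$. Hence
\[
\kappa_N(z)\equiv\frac{\mathcal K(X+z/N)}{2N}
=\frac\pi{2N}\sum_{|l|\le N}\cot\pi\Bigl(X+\frac zN-\lambda l^2\Bigr)+o(1),
\]
and the eigenvalue equation reads $\kappa_N(z)=\pi g+o(1)$. At $z=i$, the cotangent
term is periodic in $X$ and analytic for ${\rm Im}\,X\ge0$. Its imaginary part is
negative, and it tends to $-i\pi(1+1/2N)$ as $X\to i\infty$. Shifting the contour of
the average over $X$ gives
$\E e^{-i\nu\kappa_N(i)}\to e^{-\pi\nu}$ for all $\nu\ge0$.

Since this limit tends to one as $\nu\to0$, the variables $\kappa_N(i)$ are tight. So
are the functions $\kappa_N$, because they map the upper half-plane into the lower
one. Let $\kappa$ be a subsequential limit, taken jointly with the points. Its poles
are Poisson, with unit residues, so the Herglotz representation gives
$\kappa(z)=K(z)+C-C'z$ with real $C$ and $C'$. The difference $\kappa-K$ is
stationary, which forces $C'=0$. Then $C$ is invariant under shifts, and is therefore
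independent of the ergodic process $K$. A direct Poisson average gives
$\E e^{-i\nu K(i)}=e^{-\pi\nu}$. Comparing, we find $\E e^{-i\nu C}=1$, so $C=0$ and
$\kappa_N\to K$.

We may realize this convergence almost surely. It extends to the real axis away from
the poles, where the functions are strictly decreasing. The rescaled eigenvalues
$z_\alpha$ therefore converge, and so do their overlaps
$1/[(z_\alpha-z_n)^2|\kappa_N'(z_\alpha)|]$ with the rescaled levels $z_n$. For fixed
$n$, the nonnegative numbers
$|\langle n|\alpha\rangle|^2|\langle\alpha|n'\rangle|^2$ sum to one over $\alpha$ and
$n'$, both before and after the limit. No weight escapes, and
$\sum_{n'}T_{nn'}(\infty)A_{n'}$ converges as well. Multiply it by $f(s_n)$, sum over
the levels with $0\le z_n<1$, and average over $X$. The moment bounds above allow us
to pass to the limit in this average. Before the limit it equals
$A_{\rm rel}\int f+o(1)$. In the limit the labels are independent of $T$, so it equals
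$\eta_{\rm pt}\int fa+(1-\eta_{\rm pt})\int f\int a$. This proves Eq.~(\ref{wg}).

The two parameter sets quoted in Ref.~\cite{yo2011} correspond to $g\approx0$ and
$g\approx4.94$. For them Eq.~(\ref{point}) gives $\eta_{\rm pt}\approx0.399$ and
$0.825$. The values found there numerically, at finite energy, were $0.39$ and $0.79$.

\bigskip

Finally, return to the Poisson model and allow coherences in the initial state. Let
$\hat\rho$ be any density matrix with diagonal $\rho_n$, possibly a pure one, chosen
independently of the form factors. The coherences add
$\sum_{n\ne n'}\rho_{nn'}\langle n'|\hat A(t)|n\rangle$ to $A(t)$. The substitution
$w_n\to e^{i\varphi_n}w_n$ preserves the ensemble and multiplies each term by
$e^{i(\varphi_n-\varphi_{n'})}$. Averaged over these phases, the squared correction is
\[
\sum_{n\ne n'}|\rho_{nn'}|^2\,|\langle n'|\hat A(t)|n\rangle|^2
\le\|\hat A\|^2\max_n\rho_n=O(1/W),
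\]
where we used $|\rho_{nn'}|^2\le\rho_n\rho_{n'}$. Equation (\ref{law}) is thus
unchanged.

\bigskip

In conclusion, the memory retained by an integrable system with scatterers can be
calculated from their number and phase shift, without diagonalizing the Hamiltonian.
For a Poisson spectrum with equally strong complex Gaussian scatterers, it is given
exactly by Eq.~(\ref{main}) and decreases according to Eq.~(\ref{linear}). The same
fraction applies, in a typical single realization, to all the integrals of motion and
initial states considered. For two atoms in a waveguide, the interpolation law follows
from the Hamiltonian alone. That proof covers a sequence of energies and a set of
aspect ratios that is dense but has measure zero. Its extension to almost every aspect
ratio remains open, as does an analogue of Eq.~(\ref{main}) for real form factors or
unequal strengths.

\end{document}
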